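# Hyperon electromagnetic timelike form factors at finite $q^2$: exact continuation and a reflection sum rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quark-model estimates of hyperon timelike form factors are usually obtained by evaluating spacelike results at $Q^2=q^2-2M^2$, where $M$ is the hyperon mass. The uncertainty is estimated by varying this shift. We replace the prescription by two exact results. First, we calculate the overlap integrals of the covariant spectator quark model in closed form. This gives the complex form factors of the octet hyperons and of the $\Omega^-$ at every $q^2$ above threshold, with no new parameters. Second, we derive a model-independent sum rule valid at finite momentum transfer. It relates a positively weighted integral of the logarithm of the timelike-to-spacelike ratio to the local spacelike falloff exponent and to the zeros of the form factor. The sum rule gives a sharp lower bound on that integral and determines the shift whenever one exists. It also shows that a form factor which stays inside the usual uncertainty band must follow its asymptotic power law, with corrections of the same order as the width of the band. In the spectator model, the prescription is reasonably accurate for the wave-function overlap but fails for the quark current. At $q^2=30$ GeV$^2$ the exact effective form factors of the $\Lambda$, $\Sigma^0$ and $\Xi^0$ are about six times smaller than the published estimates.

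## I. INTRODUCTION

Electromagnetic form factors are the most direct probe of the distribution of charge and magnetization in a baryon. For the nucleon they can be measured both for spacelike ($Q^2=-q^2>0$) and for timelike ($q^2>0$) momentum transfer [1,2]. Hyperons cannot be used as targets, and almost everything known about their form factors comes from $e^+e^-$ annihilation. The measurements of BaBar, CLEO and BESIII now extend beyond $q^2=20$ GeV$^2$ [3].

Most calculations of baryon structure are done in the spacelike region, so a link between the two regions is needed. The Phragmén–Lindelöf theorem supplies one for $q^2\to\infty$ [1]. Ramalho, Peña and Tsushima [4] extended it to finite $q^2$ by shifting the argument of the spacelike form factors of the covariant spectator quark model. They concluded that this reflection symmetry sets in long before the falloff predicted by perturbative QCD (pQCD). Their prescription was later applied to $|G_E/G_M|$ [5], to the $\Omega^-$ [6,7] and to charmed baryons [8], and the conclusion was restated in 2026 [9]. In these works the form factors are real by construction, and the error of the continuation is assumed rather than derived.

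Other recent approaches include a light-front calculation for hyperons [10] and a rational extrapolation of meson form factors [11]. Dispersion relations for the logarithm of a form factor have a longer history [12–15]. They reconstruct the spacelike function or the phase from the timelike modulus. The asymptotic phase is fixed by the falloff and by the number of zeros [16], and the $i\pi$ terms generated by QCD logarithms are discussed in Ref. [17].

The aim of the present work is to remove the approximation from the continuation. We solve the continuation problem exactly for the model of Ref. [4]. We also derive an identity which states, for any model, how far from reflection symmetry a form factor has to be. We have not found either result in the literature.

Section II fixes the notation. The model is solved in Sec. III, and the model-independent relations are given in Sec. IV. Section V contains the results for the hyperons and Sec. VI the conclusions. The derivations and parameters are in the Appendixes.

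## II. FORMALISM

For a spin-1/2 baryon of mass $M$, the one-photon annihilation cross section measures the effective form factor [1]

$$|G|^2=\frac{2\tau|G_M|^2+|G_E|^2}{2\tau+1},\qquad \tau=\frac{q^2}{4M^2}. \tag{2.1}$$

Each form factor $G_l$ ($l=E,M$) is a single analytic function of $q^2$. The spacelike function is $G_l^{\rm SL}(Q^2)=G_l(-Q^2)$, and the timelike function is the boundary value $G_l(q^2+i0)$.

The prescription of Ref. [4] is

$$G_l(q^2)\simeq G_l^{\rm SL}(q^2-\Delta). \tag{2.2}$$

The central value corresponds to $\Delta=2M^2$, and the uncertainty band to $0\le\Delta\le4M^2$. A model that gives $G_l^{\rm SL}$ as an analytic expression already determines $G_l(q^2+i0)$ uniquely. The accuracy of Eq. (2.2) can therefore be calculated.

## III. COVARIANT SPECTATOR QUARK MODEL

### A. Octet baryon form factors

We use the model of Refs. [18,19] in the large-$|q^2|$ form adopted in Ref. [4], where the pion cloud enters only through a constant $Z$. Combining the Dirac and Pauli form factors given there, one finds

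$$G_M=Z\,B(q^2)\sum_{\alpha}w_\alpha\,\mu_\alpha,\qquad G_E=Z\,B(q^2)\sum_{\alpha}N_\alpha\,\epsilon_\alpha . \tag{3.1}$$

Here $\alpha=u,d,s$, and $N_\alpha$ is the number of valence quarks of that flavor. The $SU(6)$ weights $w_\alpha$ are listed in Appendix C. The quark current enters through

$$\mu_\alpha=J_{1\alpha}+\frac{M}{M_N}J_{2\alpha},\qquad \epsilon_\alpha=J_{1\alpha}+\tau\frac{M}{M_N}J_{2\alpha},\tag{3.2}$$

where $J_{iu}=(f_{i+}+3f_{i-})/6$, $J_{id}=(f_{i+}-3f_{i-})/6$ and $J_{is}=-f_{i0}/3$. For $a=+,-,0$ the quark form factors are

$$\begin{aligned}
f_{1a}&=\lambda_q+(1-\lambda_q)\frac{m_a^2}{m_a^2-q^2}-c_a\frac{M_h^2q^2}{(M_h^2-q^2)^2},\\
f_{2a}&=\kappa_a\left[d_a\frac{m_a^2}{m_a^2-q^2}+(1-d_a)\frac{M_h^2}{M_h^2-q^2}\right],
\end{aligned}\tag{3.3}$$

with $m_\pm=m_\rho$, $m_0=m_\phi$ and $M_h=2M_N$. These functions are rational, so their continuation is immediate.

The nontrivial factor is the overlap

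$$B\propto\int\frac{d^3k}{E_D}\,\psi(P_+,k)\,\psi(P_-,k),\qquad B(0)=1. \tag{3.4}$$

The integration runs over the momentum $k$ of an on-shell diquark with mass $m_D$ and energy $E_D$. The radial wave function is

$$\psi\propto\frac1{(\beta_1+\chi)(\beta_2+\chi)},\qquad \chi=2\left(\frac{P\cdot k}{Mm_D}-1\right). \tag{3.5}$$

We write $\beta_2$ for the short-range parameter of whichever hyperon is considered. In all cases $0<\beta_1<\beta_2<2$.

### B. Overlap integral in closed form

Define

$$w=\cosh\eta=1-\frac{q^2}{2M^2},\qquad \cos\theta_j=1-\frac{\beta_j}{2},\qquad \bar\theta_j=\pi-\theta_j,$$

$$A_n=\cos n\theta_1-\cos n\theta_2,\qquad S_n=\bar\theta_1\sin n\theta_1-\bar\theta_2\sin n\theta_2 .$$

We show in Appendix A that

$$B=\frac{4}{K_0\sinh\eta}\sum_{n=1}^\infty\frac{A_n}{n}\,e^{-n\eta}\left[\Big(\eta+\frac1n\Big)A_n-2S_n\right], \tag{3.6}$$

$$K_0=2\left(\bar\theta_1\cot\theta_1+\bar\theta_2\cot\theta_2-2\right)+\frac{4S_1}{A_1}. \tag{3.7}$$

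Writing the sines and cosines as exponentials, the series sums to

$$B=\frac{1}{K_0\sinh\eta}\sum_{j,k=1}^{2}\ \sum_{\sigma,\sigma'=\pm}(-1)^{j+k}\left[{\rm Li}_2(\zeta)-(\eta+2i\sigma\bar\theta_j)\ln(1-\zeta)\right], \tag{3.8}$$

where $\zeta=\exp(-\eta+i\sigma\theta_j+i\sigma'\theta_k)$.

### C. Continuation to the timelike region

The coefficients $A_n$ and $S_n$ are bounded, so the series (3.6) is analytic for ${\rm Re}\,\eta>0$. The half strip ${\rm Re}\,\eta>0$, $|{\rm Im}\,\eta|<\pi$ is mapped onto the whole $q^2$ plane cut along the positive axis. Equation (3.6) is therefore the analytic continuation of Eq. (3.4).

The physical timelike region corresponds to $\eta=\xi-i\pi$, with $\cosh\xi=q^2/2M^2-1$ and $\xi>0$. For every $q^2>4M^2$ we obtain

$$\boxed{B(q^2)=\frac{4}{K_0\sinh\xi}\sum_{n=1}^\infty(-1)^{n+1}\frac{A_n}{n}\,e^{-n\xi}\left[\Big(\xi-i\pi+\frac1n\Big)A_n-2S_n\right].} \tag{3.9}$$

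The imaginary part is elementary. Summing $\sum_n(-1)^{n+1}A_n^2e^{-n\xi}/n$ gives

$${\rm Im}\,B=-\frac{\pi}{K_0\sinh\xi}\,\ln\frac{q^4\,(q^2-t_1)(q^2-t_2)}{(q^2-t_+)^2(q^2-t_-)^2}, \tag{3.10}$$

with $t_j=4M^2\sin^2\theta_j$ and $t_\pm=4M^2\sin^2\frac12(\theta_1\pm\theta_2)$.

The $n=1$ term gives the asymptotic behavior,

$$B^{\rm SL}(Q^2)\simeq C\,\frac{M^4}{Q^4}\,L(Q^2),\qquad B(q^2)\simeq C\,\frac{M^4}{q^4}\left[L(q^2)-i\pi\right], \tag{3.11}$$

where $L(x)=\ln(x/M^2)+\ell$, $C=8A_1^2/K_0$ and $\ell=1-2S_1/A_1$. A logarithmic correction was known to be present [20], and Eq. (3.11) gives it explicitly. The timelike-to-spacelike ratio approaches 1 only as $\sqrt{1+\pi^2/L^2}$, while the band of Eq. (2.2) closes as $1/q^2$.

Two further properties follow. First, $B$ cancels in $G_E/G_M$, so the relative phase is exactly $0$ or $\pi$ as long as the vector mesons have no width. Second, the logarithm in Eq. (3.10) does not vanish at $q^2=4M^2$. Hence $B$ diverges there as $1/\sinh\xi$, and the model should not be used close to threshold.

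## IV. MODEL-INDEPENDENT RELATIONS AT FINITE $q^2$

### A. Reflection sum rule

In this section $G(z)$ denotes any one form factor, as a function of $z=q^2$. We assume the following.

1. $G$ is analytic in the plane cut along $[t_0,\infty)$, with $t_0>0$, and is real for $z<t_0$.
2. $G$ is continuous and nonzero up to the upper edge of the cut, except at finitely many points $e$. Near each of them, $G$ has no zeros for ${\rm Im}\,z>0$, and $\ln G=O(|\ln|z-e||)$.
3. For some real $\nu_\infty$, $G(Re^{i\varphi})/G(-R)\to e^{i\nu_\infty(\pi-\varphi)}$ uniformly in $0\le\varphi\le\pi$ as $R\to\infty$. Also, $\ln|G(-R)|=O(\ln R)$.

Condition 2 allows thresholds, poles and zeros on the cut. Condition 3 is the usual asymptotic relation between the two regions, with logarithmic corrections allowed. In pQCD, $\nu_\infty=2$ for $G_M$ [21]. These conditions leave only finitely many zeros $z_k$ in the cut plane.

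We measure the violation of reflection symmetry and the local falloff exponent by

$$D(s)=\ln\left|\frac{G(s+i0)}{G(-s)}\right|,\qquad \nu(Q^2)=-\frac{d\ln|G^{\rm SL}(Q^2)|}{d\ln Q^2}. \tag{4.1}$$

For every $Q^2>0$ with $G^{\rm SL}(Q^2)\ne0$, we prove in Appendix B that

$$\boxed{\frac{2}{\pi^2}\int_0^\infty\frac{ds}{s}\,\Theta\!\left(\frac{s^2}{Q^4}\right)D(s)=\nu_\infty-\nu(Q^2)+\frac2\pi\sum_k h(z_k).} \tag{4.2}$$

The integral is understood as the limit of a finite upper cutoff, and zeros are counted with multiplicity. The weight is

$$\Theta(x)=\frac{x\,(x-1-\ln x)}{(x-1)^2}=\int_0^1\frac{x\,t\,dt}{1-t+xt}. \tag{4.3}$$

The second form shows that $\Theta$ is a smooth step, increasing from 0 to 1. The contribution of a zero is given by

$$h(z)=h(z^*)={\rm Im}\,H(z),\qquad H(z)=\frac{z^2\ln(z/Q^2)}{z^2-Q^4}\qquad(0\le\arg z\le\pi). \tag{4.4}$$

Apart from the zeros, Eq. (4.2) equates the distance from the power law at $Q^2$ with the violation of reflection symmetry accumulated above $Q^2$.

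Suppose that all zeros lie on the non-negative real axis, where $h=0$. Differentiating Eq. (4.2) with respect to $\ln Q^2$ then gives

$$\int_{-\infty}^{\infty}dy\,W(y)\,D(Q^2e^y)=\frac{\pi^2}{2}\,\frac{d\nu}{d\ln Q^2},\qquad W(y)=\frac{y\coth y-1}{\sinh^2y}. \tag{4.5}$$

The weight $W$ is positive and has unit integral. The geometric mean of the timelike-to-spacelike ratio is thus fixed by the first two spacelike derivatives at a single point.

Applying Cauchy's theorem to $\ln G$ is the method of Refs. [12–15], and Eq. (4.5) is similar in spirit to Bode's gain–phase relation [22]. The new ingredient is the kernel $H$. It makes the spacelike term local, keeps the weight positive, and suppresses low $s$ as $Q^{-4}\ln Q^2$.

### B. Lower bound

Appendix B also shows that $h(z)>0$ off the non-negative real axis whenever ${\rm Re}\,z\ge0$ or $|z|\ge Q^2$. Therefore, if $G$ has no zeros in the half disk $|z|<Q^2$, ${\rm Re}\,z<0$,

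$$\int_0^\infty\frac{ds}{s}\,\Theta\!\left(\frac{s^2}{Q^4}\right)D(s)\ \ge\ \frac{\pi^2}{2}\left[\nu_\infty-\nu(Q^2)\right]. \tag{4.6}$$

The bound is sharp. Equality holds exactly when all zeros lie on the non-negative real axis.

The unphysical region $0<s<4M^2$ enters with total weight $H(4M^2)$. This equals $0.067$ for $Q^2=20M^2$ and $0.023$ for $Q^2=40M^2$. Some information on that region is still needed in an application, but its effect falls rapidly with $Q^2$. Since $|G|^2\ge2\tau|G_M|^2/(2\tau+1)$, a bound for $G_M$ is also a bound for the measured effective form factor.

### C. Onset of the asymptotic relations

Suppose that $0\le D(s)\le b/s$ for $s\ge s_1$, and that $G$ has $N$ zeros, all with $|z_k|\le s_1$. For $\rho=s_1/Q^2<1$, Eq. (4.2) gives

$$-\mathcal E\ \le\ \nu_\infty-\nu(Q^2)\ \le\ \frac{b}{2Q^2}+\mathcal E, \tag{4.7}$$

$$\mathcal E=\frac{2}{\pi^2}\,\Theta(\rho^2)\int_0^{s_1}\frac{ds}{s}\,|D(s)|+\frac{2N}{\pi}\,\frac{\rho^2(\pi-\ln\rho)}{1-\rho^2}=O\!\left(\frac{\ln Q^2}{Q^4}\right). \tag{4.8}$$

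A falling form factor whose modulus stays inside the band of Eq. (2.2) at all large $q^2$ satisfies this hypothesis for any $b>4\nu_\infty M^2$ and a suitable $s_1$. For $\nu_\infty=2$, integration of Eq. (4.7) shows that $Q^4G^{\rm SL}$ tends to a nonzero constant. The relative corrections are at most $4M^2/Q^2$ to leading order.

The relative width of the band itself is $8M^2/q^2$. Thus, up to the remainder $\mathcal E$, **reflection symmetry cannot hold to the accuracy of the band unless the power law holds to the same order.** In particular, the band is incompatible with an asymptotic power of a logarithm, such as those of pQCD or of Eq. (3.11).

The shift is not a free parameter either. If Eq. (2.2) reproduces the modulus through relative order $1/q^2$, then $D(s)=\nu_\infty\Delta/s+o(1/s)$. Equation (4.2) then requires

$$\Delta=\frac{2}{\nu_\infty}\,\lim_{Q^2\to\infty}Q^2\left[\nu_\infty-\nu(Q^2)\right]. \tag{4.9}$$

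The shift is set by the spacelike power corrections, and need not be related to the baryon mass. If the limit is not finite, no constant shift is correct to this order.

## V. RESULTS

### A. Octet baryons

The numbers below are direct evaluations of the formulas of Sec. III with the parameters of Ref. [4]. Six terms of the series suffice for the accuracy quoted. Nothing is fitted.

As a check, we first insert the spacelike form of Eq. (3.6) in the prescription (2.2). At $q^2=20$ GeV$^2$ this gives $10^3|G|=2.47$, $8.10$, $3.06$, $2.18$, $6.50$ and $3.83$, in the order of the rows of Table II. These values agree with those of Ref. [4] to about 2%, except for the $\Sigma^+$ (5%). We have not traced the residual differences, which are much smaller than the effects discussed next.

**Table I.** Exact overlap compared with the prescription. Each entry gives $|B(q^2)|/B^{\rm SL}(q^2-2M^2)$, followed by the phase of $B$.

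| $q^2$ (GeV$^2$) | 15 | 20 | 30 | 60 |
|---|---|---|---|---|
| $\Lambda$ | 0.94, $-13^\circ$ | 0.95, $-14^\circ$ | 0.97, $-15^\circ$ | 1.00, $-15^\circ$ |
| $\Sigma$ | 0.93, $-12^\circ$ | 0.95, $-14^\circ$ | 0.97, $-15^\circ$ | 0.99, $-15^\circ$ |
| $\Xi$ | 0.79, $-8^\circ$ | 0.83, $-10^\circ$ | 0.89, $-12^\circ$ | 0.95, $-12^\circ$ |

**Table II.** Exact effective form factor $|G|$ of the model, in units of $10^{-3}$. The central values of Ref. [4] are in parentheses.

| $q^2$ (GeV$^2$) | 10 | 15 | 20 | 30 | 60 |
|---|---|---|---|---|---|
| $\Lambda$ | 18 (13.4) | 3.2 (4.90) | 0.87 (2.43) | 0.14 (0.927) | 0.081 (0.192) |
| $\Sigma^+$ | 42 (40.5) | 6.6 (15.1) | 1.9 (7.68) | 0.90 (3.03) | 0.39 (0.663) |
| $\Sigma^0$ | 21 (16.8) | 3.5 (6.09) | 0.92 (3.01) | 0.19 (1.15) | 0.11 (0.239) |
| $\Sigma^-$ | 29 (10.7) | 7.4 (4.12) | 3.1 (2.19) | 1.1 (0.923) | 0.22 (0.216) |
| $\Xi^0$ | 40 (41.4) | 7.0 (13.6) | 1.9 (6.41) | 0.36 (2.33) | 0.19 (0.463) |
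| $\Xi^-$ | 47 (24.9) | 9.9 (7.99) | 3.6 (3.75) | 0.97 (1.36) | 0.15 (0.264) |

Table I shows that the prescription reproduces the modulus of the overlap to about 7% or better for the $\Lambda$ and $\Sigma$. It is less accurate for the $\Xi$.

Table II shows that the prescription fails for the complete form factors. For the $\Lambda$ at 20 GeV$^2$, the band extends from $1.9\times10^{-3}$ to $3.4\times10^{-3}$, whereas the exact value is $0.87\times10^{-3}$.

The exact magnetic form factors also have timelike zeros that the prescription misses. They occur near 21 GeV$^2$ for the $\Sigma^+$ and near 30 GeV$^2$ for the $\Lambda$. They lie between 20 and 30 GeV$^2$ for the $\Sigma^0$ and $\Xi^0$, and between 30 and 60 GeV$^2$ for the $\Xi^-$.

#### Discussion

The origin of the discrepancy is clearest for the $\Lambda$, where $G_M=ZB\mu_s$. Expanding Eq. (3.3) gives $\mu_s\simeq-\frac13\lambda_q(1-a_\Lambda/q^2)$, with

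$$\lambda_q a_\Lambda=(1-\lambda_q)m_\phi^2+c_0M_h^2+\frac{M}{M_N}\kappa_0\left[d_0m_\phi^2+(1-d_0)M_h^2\right]. \tag{5.1}$$

Numerically, $a_\Lambda\simeq24$ GeV$^2$. This term enhances the spacelike form factor and reduces the timelike one. It contributes $-24$ GeV$^2$ to the right-hand side of Eq. (4.9), to be compared with the assumed shift $+2.5$ GeV$^2$.

The same term is responsible for the slow approach of the current to its asymptotic value, noted in Ref. [4]. It violates scaling by $a_\Lambda/Q^2$ and reflection symmetry by $2a_\Lambda/q^2$. For the quark current, reflection symmetry is therefore reached later than scaling. Even at 60 GeV$^2$, the timelike $\mu_s$ is only $0.41$ times its spacelike counterpart.

The central values of Ref. [4] have been reported to agree with the data above 15 GeV$^2$ [5,9]. At 20 GeV$^2$, the exact results for the $\Lambda$, $\Sigma^+$, $\Sigma^0$ and $\Xi^0$ are three to four times smaller than those values. The reported agreement is thus a property of the prescription, and the model with the current (3.3) does not share it. Accordingly, we regard the zeros as a defect of that parametrization and do not propose them as predictions for experiment.

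Equations (3.1) and (3.9) hold for any quark form factors, including complex ones. They allow spacelike and timelike data to be fitted with a single analytic function. We have not carried out such a fit.

### B. $\Omega^-$ form factors

In the model of Ref. [23], the four $\Omega^-$ form factors are products of the quark current with linear combinations of three overlaps. One is an $S$–$S$ overlap, $\mathcal I_S$. The other two are $D$–$S$ overlaps, $\mathcal I_D$, which contain the factor ${\bf k}^2P_2(\cos\vartheta)$. Here $\vartheta$ is the angle between ${\bf k}$ and ${\bf q}$ in the final rest frame. The radial functions are poles in $\chi$, of third order for $\psi_S$ and of fourth order for $\psi_D$.

Let $T[g,\tilde g](w)$ be the scalar overlap given in closed form by Eq. (A4). Up to the normalization constants, Appendix A gives

$$\mathcal I_S\propto T[\psi_S,\psi_S],\qquad \mathcal I_D\propto(w^2-1)\frac{d^2}{dw^2}\,T[\Psi_D,\psi_S]. \tag{5.2}$$

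Here $\Psi_D$ is the double pole whose second derivative is $\psi_D$. The substitution $\eta=\xi-i\pi$ then gives all four timelike form factors.

Both magnetic multipoles are proportional to $f_{10}+(M_\Omega/M_N)f_{20}$. This combination equals $-0.26$ at 30 GeV$^2$ and $+0.55$ at 60 GeV$^2$, so they have a common zero between these points. The prescription therefore fails for the $\Omega^-$ as well.

## VI. OUTLOOK AND CONCLUSIONS

We have continued the hyperon form factors of the covariant spectator quark model exactly to the timelike region. The shift and its uncertainty band are no longer needed. The exact form factors differ from the earlier estimates by factors of up to about six, mainly because of the quark current.

Under the conditions of Sec. IV, the sum rule (4.2) replaces the asymptotic spacelike–timelike relation by an identity valid at finite $Q^2$. It provides a sharp lower bound and determines the shift when one exists. It also ties the accuracy of reflection symmetry to that of the power law. Since it uses no dynamics, it can also test the applications of Eq. (2.2) to other models and to charmed baryons.

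These results settle the continuation, but they do not yet give a better description of the data. That requires a quark current with smaller power corrections, and with finite widths if a relative phase between $G_E$ and $G_M$ is to be described.

## APPENDIX A: OVERLAP INTEGRALS

Let

$$g(x)=\sum_j\frac{\gamma_j}{x-\cos\theta_j},\qquad \sum_j\gamma_j=0,\qquad 0<\theta_j<\pi,$$

and let $\tilde g$ be a second function of the same type. With $v=k/m_D$ and $v_\pm=P_\pm/M$, define

$$T[g,\tilde g](w)=\int\frac{d^3v}{v^0}\,g(v\cdot v_+)\,\tilde g(v\cdot v_-),\qquad w=v_+\cdot v_-=\cosh\eta .$$

Equation (3.5) corresponds to $\gamma_1=1$, $\gamma_2=-1$, and then $B=T(w)/T(1)$.

**Reduction to one dimension.** The function $F(r)=\sinh r\,g(\cosh r)$ is odd, is $2\pi i$-periodic, and decays as $e^{-|r|}$. Define $\tilde F$ from $\tilde g$ in the same way. In the rest frame of $v_+$, put $v^0=\cosh r$ and replace the polar angle by $r'$, where $\cosh r'=v\cdot v_-$. This gives the standard formula for a radial convolution on the mass shell,

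$$\sinh\eta\;T=2\pi\int_0^\infty dr\,F(r)\int_{r-\eta}^{r+\eta}dr'\,\tilde F(r'). \tag{A1}$$

We used the oddness of $\tilde F$ to replace the lower limit $|r-\eta|$ by $r-\eta$. The right-hand side vanishes as $\eta\to\infty$, by dominated convergence. Its derivative with respect to $\eta$ is $2\pi K(\eta)$, where

$$K(\eta)=\int_{-\infty}^\infty dr\,F(r)\tilde F(r+\eta).$$

In particular, $T(1)=2\pi K(0)$.

**Evaluation of $K$.** Take $\eta>0$, and integrate $(r-i\pi)F(r)\tilde F(r+\eta)$ around the strip $0\le{\rm Im}\,r\le2\pi$. By periodicity, the two horizontal sides add up to $-2\pi iK$. So $K$ equals minus the sum of the residues.

The poles of $F$ are at $r=i\pi\pm i\bar\theta_j$, each with residue $\gamma_j$. Those of $\tilde F(r+\eta)$ are at the corresponding points displaced by $-\eta$. With $\tilde\theta_k$ the angles of $\tilde g$, we obtain

$$\begin{aligned}K={}&\sum_j i\gamma_j(\pi-\theta_j)\left[\tilde F(\eta+i\theta_j)-\tilde F(\eta-i\theta_j)\right]\\
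&-\sum_k\sum_{\sigma=\pm}\tilde\gamma_k\left[\eta-i\sigma(\pi-\tilde\theta_k)\right]F(\eta+i\sigma\tilde\theta_k).\end{aligned}\tag{A2}$$

For ${\rm Re}\,r>0$,

$$\frac{\sinh r}{\cosh r-\cos\theta}=1+2\sum_{n\ge1}e^{-nr}\cos n\theta .$$

Hence $F=2\sum_nA_ne^{-nr}$, with $A_n=\sum_j\gamma_j\cos n\theta_j$. Writing also $S_n=\sum_j\gamma_j\bar\theta_j\sin n\theta_j$, Eq. (A2) becomes

$$K=-4\sum_{n\ge1}e^{-n\eta}\left[\eta A_n\tilde A_n-A_n\tilde S_n-\tilde A_nS_n\right]. \tag{A3}$$

Integrating term by term from $\eta$ to infinity gives

$$T=\frac{8\pi}{\sinh\eta}\sum_{n\ge1}\frac{e^{-n\eta}}{n}\left[\Big(\eta+\frac1n\Big)A_n\tilde A_n-A_n\tilde S_n-\tilde A_nS_n\right]. \tag{A4}$$

For $\tilde g=g$ this is Eq. (3.6), with $K_0=K(0)=\int F^2dr$.

**Normalization.** Let $x=\cosh r$ and $x_j=\cos\theta_j$. Then

$$\frac{x^2-1}{(x-x_j)(x-x_k)}=1-\frac{1}{x_j-x_k}\left[\frac{\sin^2\theta_j}{x-x_j}-\frac{\sin^2\theta_k}{x-x_k}\right],\qquad \int_{-\infty}^{\infty}\frac{dr}{x-x_j}=\frac{2\bar\theta_j}{\sin\theta_j}.$$

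The constant terms cancel in $F^2$, because $\sum_j\gamma_j=0$. Each of the two terms with $j\ne k$ integrates to $-2S_1/A_1$, before its sign $\gamma_1\gamma_2=-1$ is included. The terms with $j=k$ follow as limits and give $2(\bar\theta_j\cot\theta_j-1)$. The sum is Eq. (3.7).

**Multiple poles.** The function $g=(x-x_0)^{-p}$, with $p\ge2$ and $x_0=\cos\theta$, is a limit of divided differences of simple poles. Equation (A4) therefore holds with

$$A_n=\frac{\partial_{x_0}^{\,p-1}\cos n\theta}{(p-1)!},\qquad S_n=\frac{\partial_{x_0}^{\,p-1}\left[(\pi-\theta)\sin n\theta\right]}{(p-1)!}.$$

These coefficients grow at most polynomially in $n$, so the series still converges for ${\rm Re}\,\eta>0$.

**$D$ states.** Take $v_+=(\sqrt{1+{\bf p}^2},{\bf p})$, with ${\bf v}_-$ along the $z$ axis. Apply $\partial_{p_z}^2-\frac12(\partial_{p_x}^2+\partial_{p_y}^2)$ to $T[\Psi,\tilde g]$ at ${\bf p}=0$. This operator annihilates ${\bf p}^2$, so only the terms of $v\cdot v_+$ and $v_-\cdot v_+$ that are linear in ${\bf p}$ contribute.

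Acting under the integral, it replaces $\Psi$ by ${\bf v}^2P_2(\cos\vartheta)\,\Psi''$. Acting on $T(v_+\cdot v_-)$, it gives $(w^2-1)T''(w)$. Equating the two results proves Eq. (5.2).

## APPENDIX B: PROOF OF THE SUM RULE

**Form factors without zeros.** Choose the overall sign so that $G>0$ on the negative axis, and let $\Phi=\ln G$ be real there. Integrate $\Phi(z)H'(z)$ counterclockwise around the upper half disk of radius $R$. Indent the contour at $z=-Q^2$, at $z=0$, and at the exceptional points of condition 2. The integral vanishes, and we take its real part piece by piece.

(a) On the positive axis, $H$ is regular and real, and $H'(s)=\Theta(s^2/Q^4)/s$. The contribution is $\int_0^R ds\,H'(s)\ln|G(s+i0)|$. The indentations at $0$ and at the exceptional points give nothing in the limit.

(b) On the negative axis, $H(-s)=H(s)+i\pi s^2/(s^2-Q^4)$. Since $\Phi$ is real there, the second term contributes only to the imaginary part. The real part is $-\int_0^R ds\,H'(s)\ln|G(-s)|$.

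(c) Near $z=-Q^2$,

$$H'(z)=\frac{i\pi Q^2}{2(z+Q^2)^2}+\text{regular}.$$

The clockwise semicircle of radius $\varepsilon$ gives

$$\frac{i\pi Q^2}{2}\left[-\frac{2}{\varepsilon}\Phi(-Q^2)-i\pi\Phi'(-Q^2)\right]+O(\varepsilon).$$

The divergent term is imaginary. Since $Q^2\Phi'(-Q^2)=\nu(Q^2)$, the real part tends to $\frac{\pi^2}{2}\nu(Q^2)$.

(d) On the large arc, $H'dz=i\,d\varphi\,[1+O(R^{-2}\ln R)]$. By condition 3 and continuity in $\varphi$, ${\rm Im}\,\Phi\to\nu_\infty(\pi-\varphi)$ uniformly, while $\Phi=O(\ln R)$. The real part tends to $-\frac{\pi^2}{2}\nu_\infty$.

Adding the four pieces proves Eq. (4.2) in this case, including the existence of the limit $R\to\infty$.

**Zeros.** Both sides of Eq. (4.2) are additive when form factors are multiplied. We can factor the zeros out of $G$ as a real polynomial, and the remaining factor still obeys conditions 1–3. It is therefore enough to prove, for ${\rm Im}\,z_0\ge0$ and $z_0\ne-Q^2$, that

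$$\frac{2}{\pi^2}\int_0^\infty ds\,H'(s)\ln\left|\frac{s-z_0}{s+z_0}\right|=-{\rm Re}\,\frac{z_0}{z_0+Q^2}+\frac2\pi\,{\rm Im}\,H(z_0). \tag{B1}$$

The first term on the right is the contribution of the factor $z-z_0$ to $\nu_\infty-\nu(Q^2)$.

Both sides are harmonic in the upper half plane and continuous up to the real axis, except possibly at $0$ and $-Q^2$. The right side is bounded, because the poles of its two terms at $-Q^2$ cancel. The left side is bounded by 1, because $0<\Theta<1$ and

$$\int_0^\infty\frac{ds}{s}\left|\ln\left|\frac{s-z_0}{s+z_0}\right|\right|\le\int_0^\infty\frac{ds}{s}\ln\left|\frac{s+|z_0|}{s-|z_0|}\right|=\frac{\pi^2}{2}.$$

For $z_0=s_0>0$, apply the result without zeros to $G=s_0-z$, taking $t_0=s_0$. It shows that both sides equal $-s_0/(s_0+Q^2)$. For $z_0=-s_0$ the left side changes sign, and the right side is

$$\frac{s_0}{Q^2-s_0}+\frac{2s_0^2}{s_0^2-Q^4}=\frac{s_0}{s_0+Q^2}.$$

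Two bounded harmonic functions with the same boundary values coincide. This proves Eq. (B1), and hence Eq. (4.2).

**Sign of $h$.** For $z=Q^2e^{y+i\varphi}$ with $0<\varphi\le\pi$,

$$h=\frac{\varphi\,(e^{2y}-\cos2\varphi)-y\sin2\varphi}{2(\cosh2y-\cos2\varphi)}. \tag{B2}$$

If $y\ge0$, the inequality $e^{2y}\ge1+2y$ shows that the numerator is at least $\varphi(1-\cos2\varphi)+y(2\varphi-\sin2\varphi)$. This is positive except at $z=-Q^2$.

If $\varphi\le\pi/2$, then $0\le\sin2\varphi/2\varphi\le1$, so $e^{2y}\ge(1+2y)\sin2\varphi/2\varphi$ for all $y$. The numerator is then at least $\frac12\sin2\varphi-\varphi\cos2\varphi>0$. These two cases prove Eq. (4.6).

**Equations (4.7)–(4.9).** An integration by parts gives

$$\int_0^\infty\frac{ds}{s^2}\,\Theta\!\left(\frac{s^2}{Q^4}\right)=\int_0^\infty ds\,\frac{\ln(s/Q^2)}{s^2-Q^4}=\frac{\pi^2}{4Q^2}. \tag{B3}$$

Split the integral in Eq. (4.2) at $s_1$. Use Eq. (B3) for $s>s_1$, and $\Theta\le\Theta(\rho^2)$ for $s<s_1$. For the zeros, use $|H(z)|\le\rho^2(\pi-\ln\rho)/(1-\rho^2)$, which holds for $|z|\le s_1$. This gives Eqs. (4.7) and (4.8).

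The same splitting, applied to $D(s)-\nu_\infty\Delta/s$ with $s_1$ arbitrarily large, gives Eq. (4.9).

In converting Eq. (2.2) into a statement about $D$, we used $\nu(Q^2)\to\nu_\infty$. This follows from condition 3. The harmonic function $\arg[(-z)^{\nu_\infty}G(z)]$ tends to zero in a sector around the negative axis. By the interior gradient estimate, $|z|$ times its gradient tends to zero on that axis.

## APPENDIX C: PARAMETERS

The following values are taken from Ref. [4].

- Quark current: $\lambda_q=1.22$. For $a=(+,-,0)$, $\kappa_a=(1.462,1.756,1.462)$, $c_a=(4.160,1.160,4.427)$ and $d_a=(-0.686,-0.686,-1.860)$.
- Wave functions: $\beta_1=0.0440$, with $\beta_2=0.7634$ for $\Lambda,\Sigma$ and $\beta_2=0.4993$ for $\Xi$.
- Normalizations: $Z=0.941$, $0.929$ and $0.995$ for $\Lambda$, $\Sigma$ and $\Xi$.

We use $M=1.116$, $1.193$ and $1.318$ GeV for $\Lambda$, $\Sigma$ and $\Xi$. The other masses are $M_\Omega=1.672$ GeV, $M_N=0.939$ GeV, $m_\rho^2=0.60$ GeV$^2$ and $m_\phi^2=1.04$ GeV$^2$.

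The weights in Eq. (3.1) are:

| | $\Lambda$ | $\Sigma^+$ | $\Sigma^0$ | $\Sigma^-$ | $\Xi^0$ | $\Xi^-$ |
|---|---|---|---|---|---|---|
| $w_u$ | 0 | 4/3 | 2/3 | 0 | −1/3 | 0 |
| $w_d$ | 0 | 0 | 2/3 | 4/3 | 0 | −1/3 |
| $w_s$ | 1 | −1/3 | −1/3 | −1/3 | 4/3 | 4/3 |

The first coefficients of the series are:

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $A_n$ ($\Lambda,\Sigma$) | 0.3597 | 1.1484 | 1.7172 | 1.5562 | 0.6871 | −0.3491 |
| $S_n$ ($\Lambda,\Sigma$) | −1.1469 | −0.9784 | 0.7976 | 3.2078 | 4.7404 | 4.4843 |
| $A_n$ ($\Xi$) | 0.2277 | 0.7869 | 1.3690 | 1.6352 | 1.3888 | 0.6751 |
| $S_n$ ($\Xi$) | −0.9878 | −1.2040 | −0.2744 | 1.5790 | 3.6384 | 5.0394 |

The constants $(K_0,C,\ell)$ are $(14.253,\,0.0726,\,7.38)$ for $\Lambda,\Sigma$ and $(11.623,\,0.0357,\,9.68)$ for $\Xi$.

As an example, take the $\Lambda$ at $q^2=20$ GeV$^2$. Then $\xi=2.64$, $B=(3.11-0.79i)\times10^{-3}$, $\mu_s=0.268$ and $\sum_\alpha\epsilon_\alpha=0.418$. Equation (2.1) gives $|G|=0.87\times10^{-3}$.
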